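\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{defi}[tw]{Definition}
\newtheorem{cor}[tw]{Corollary}
\newtheorem{ques}[tw]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Foliations transverse to pseudoconvex boundaries]{Holomorphic foliations transverse to strongly pseudoconvex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the holomorphic foliations by curves which are transverse to the boundary of a strongly pseudoconvex Stein domain of dimension at least three and have a singular point inside. The domain has to be a ball, the singular point is unique and of Poincar\'e type, and the Poincar\'e--Dulac coordinates extend to the whole domain. We also prove that a normal isolated singularity is quasi-homogeneous exactly when the complex orbits of some holomorphic vector field are transverse to its link. Finally, we show that a transverse foliation without singular points has at most one leaf which is not simply connected, and we give an example in which such a leaf occurs.
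\end{abstract}
\maketitle

\section{Introduction}

A zero of a holomorphic vector field on $\C^n$ is of \emph{Poincar\'e type} if the convex hull of its eigenvalues does not contain $0$. In suitable coordinates the complex orbits are then transverse to small spheres, on which they cut out transversely holomorphic flows (see \cite{H}). This paper is about the converse problem, a complex counterpart of the Poincar\'e--Bendixson problem: what can a holomorphic foliation look like inside a domain if it is transverse to the boundary, and which domains admit such a foliation?

For the round ball, Douady and Ito \cite{I} showed that there is a single singular point and that it is nondegenerate. Brunella and Sad \cite{BS} obtained a global normal form on certain holomorphically convex domains in $\C^2$, and Bracci and Sc\'ardua \cite{BrS} treated polydiscs. See also \cite{B2} for convex domains. In dimension two the flow on the boundary is covered by the classification of Brunella and Ghys \cite{B1,G}. There is no such classification in higher dimensions, and the results known to us there prescribe the shape of the domain. We prove the following theorem, which assumes nothing about its topology.

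\begin{tw}\label{main}
Let $D$ be a strongly pseudoconvex domain in a Stein manifold of dimension $n\geq 3$. Let $\F$ be a holomorphic foliation by curves, defined near $\overline D$ and transverse to $\partial D$. Then $\F$ has $\chi(D)$ singular points in $D$, and this number is $0$ or $1$. If there is a singular point $p$, then:
\begin{enumerate}
\item $p$ is of Poincar\'e type;
\item $\F$ is the pull-back of its Poincar\'e--Dulac normal form under a local biholomorphism from a neighbourhood of $\overline D$ to $\C^n$;
\item $\overline D$ is diffeomorphic to a closed ball, and the flow induced on $\partial D$ is isomorphic, as a transversely holomorphic foliation, to the flow on a small sphere around $p$.
\end{enumerate}
\end{tw}

Only the complex orbits are assumed to be transverse to $\partial D$. The real flow of a vector field defining $\F$ may cross the boundary in both directions, so it need not map $D$ into itself, and arguments based on the Schwarz lemma are not available. We regard the vector field instead as an operator on holomorphic functions. Transversality says precisely that it is an elliptic Toeplitz operator, and its index turns out to vanish. Taking jets at $p$ bounds the kernel from above and the cokernel from below by the same number. Both bounds are therefore equalities, so formal eigenfunctions converge and extend to all of $D$.

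The proof has two parts, both valid on singular spaces. Theorem \ref{local} describes the zero of the vector field, and Theorem \ref{global} describes the flow on the boundary. The first part also gives the following criterion.

\begin{tw}\label{qh}
A normal isolated singularity of dimension at least two is quasi-homogeneous if and only if, for some embedding in $\C^N$ and some Milnor radius, it carries a holomorphic vector field on the closed Milnor ball whose complex orbits are transverse to the link.
\end{tw}

This should be compared with Saito's algebraic criterion for hypersurfaces \cite{S}, and with the characterization by contracting automorphisms \cite{FR,M}. The latter applies when the \emph{real} flow of the vector field is transverse to the link.

Section 5 deals with foliations without singular points. There at most one leaf fails to be simply connected, and such a leaf is an annulus whose holonomy is generated by a contraction (Theorem \ref{cycle}). The example in the last section shows that this case occurs. One possibility is not decided by our methods.

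\begin{ques}
In the setting of Theorem \ref{main}, can $\F$ have no singular points and only simply connected leaves in $D$?
\end{ques}

\section{Preliminaries}

\subsection{Transverse vector fields}
Throughout the paper $X$ is a normal Stein space of dimension $n\geq2$ and $\rho$ is a smooth strictly plurisubharmonic function on $X$. We assume that $D=\{\rho<0\}$ is connected, that $\overline D=\{\rho\leq0\}$ is compact, and that along $M=\partial D$ the space $X$ is smooth and $d\rho\neq0$. We freely replace $X$ by $\{\rho<\varepsilon\}$. Thus $X$ retracts onto $\overline D$, has finitely many singular points and is a closed subvariety of some $\C^N$.

A \emph{vector field} is a derivation $v$ of $\OO_X$. A point $q$ is a \emph{zero} of $v$ if $v(\OO_q)\subset\m_q$. An analytic subset is \emph{invariant} if $v$ preserves its ideal. The irreducible components and the singular locus of an invariant subset are invariant. In particular the singular points of $X$ are zeros of $v$.

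\begin{defi}
A vector field $v$ is called transverse if the function $v\rho$ has no zeros on $M$. Its winding class $w(v)\in H^1(M,\Z)$ is the homotopy class of $v\rho:M\to\C^*$.
\end{defi}

The first condition means that the complex orbits of $v$ are transverse to $M$. They meet $M$ along the orbits of the real vector field
$$\xi=2\re\big(i\,\overline{v\rho}\;v\big),$$
which we call the \emph{boundary flow}. It is transversely holomorphic, and it orients its orbits as boundaries of the leaves in $D$. We write $d\zeta$ for the $1$-form on the leaves which is dual to $v$. Along an orbit $\gamma$ of $\xi$ the \emph{complex time} is
\begin{equation}\label{time}
\zeta(s)=\int_{\gamma|[0,s]}d\zeta,\qquad\text{so that}\qquad \frac{d}{ds}\im\zeta=\re(v\rho).
\end{equation}

Suppose that $w(v)=0$, and extend a continuous argument of $v\rho$ to a smooth function $\theta$ on $\overline D$. Then $\re(e^{-i\theta}v)$ points outwards along $M$, and the Poincar\'e--Hopf theorem gives the following.

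\begin{lem}\label{PH}
Let $w(v)=0$. Let $Y$ be either $\overline D$, if $X$ is smooth, or a component of the normalization of the part of an invariant curve lying in $\overline D$. Then $\chi(Y)$ is the number of zeros of $v$ on $Y$, counted with multiplicity.
\end{lem}

The next lemma reduces statements about foliations to statements about vector fields.

\begin{lem}\label{gen}
Let $X$ be smooth and $n\geq3$. Every foliation by curves transverse to $M$ is generated by a vector field $v$ with $w(v)=0$.
\end{lem}
\begin{proof}
Since $\overline D$ has a handle decomposition with indices at most $n$, we have $H^2(\overline D,M;\Z)\cong H_{2n-2}(\overline D;\Z)=0$. So restriction to $M$ is injective on $H^2(\overline D;\Z)$ and maps $H^1(\overline D;\Z)$ onto $H^1(M;\Z)$. The tangent line bundle of the foliation is trivialized over $M$ by $\partial\rho$. Hence its Chern class vanishes, and it is holomorphically trivial because $X$ is Stein. This gives a generator $v$. By the exponential sequence every class in $H^1(X;\Z)$ is represented by a nowhere vanishing holomorphic function. Multiplying $v$ by such a function we obtain $w(v)=0$.
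\end{proof}

\subsection{Toeplitz operators}
Let $A(D)$ be the Fr\'echet space of holomorphic functions on $D$ which are smooth up to $M$. On their boundary values a transverse vector field $v$ acts as
$$v-\big(v\rho/\,\overline{v\rho}\,\big)\,\overline v.$$
This complex vector field annihilates $\rho$, so it is a differential operator on $M$. Its principal symbol at the covector $-ir\,\partial\rho|_M$, $r>0$, equals $r\,v\rho$. Hence $v-\lambda$ is an elliptic Toeplitz operator of order one for each $\lambda\in\C$. Boutet de Monvel's index theorem \cite{BM}, which allows isolated singularities in $D$, takes the following form.

\begin{tw}\label{index}
Let $v$ be transverse and $\lambda\in\C$. The operator $v-\lambda$ on $A(D)$ has finite dimensional kernel and closed range of finite codimension. Up to sign, its index is $\langle w(v)\cup \mathrm{Td}_{n-1}(TX|_M),[M]\rangle$.
\end{tw}

\begin{cor}\label{zero}
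The index of $v-\lambda$ is zero if $w(v)=0$. It is also zero if $M$ is the link of an isolated singularity and $D$ is the corresponding Milnor neighbourhood.
\end{cor}
\begin{proof}
Only the second claim needs an argument. The Todd class extends to a resolution $\widetilde D$ of $\overline D$. By \cite{GM} the restriction $H^k(\widetilde D;\mathbb{Q})\to H^k(M;\mathbb{Q})$ vanishes for $k\geq n$, and $2n-2\geq n$.
\end{proof}

We shall also use the fact that, for smooth $X$, functions holomorphic near $\overline D$ are dense in $A(D)$ (see \cite{FFW}).

\subsection{Hulls of curves}
We need the following theorem of Wermer \cite{W}.

\begin{tw}\label{wermer}
Let $\gamma\subset\C^N$ be an embedded real analytic circle. Then either $\gamma$ is polynomially convex, or there are a compact bordered Riemann surface $S$ and a map $S\to\C^N$, holomorphic up to the boundary, which identifies $\partial S$ with $\gamma$.
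\end{tw}

In the first case polynomials approximate every function holomorphic near $\gamma$, by the Oka--Weil theorem, and hence every continuous function on $\gamma$. In the second case suppose that $\gamma$ lies in a leaf of $v$ in $D$. Then $S$ is mapped into $D$ by the maximum principle. Its image coincides with the leaf near $\partial S$, so $v$ is tangent to the whole image.

\section{The zero of a transverse vector field}

In this section $v$ is transverse and has index zero on $A=A(D)$. By Theorem \ref{index} the same holds for all operators $(v-\lambda)^d$, and for all vector fields close to $v$.

\begin{lem}\label{ker}
The kernel of $v$ on $A$ consists of the constants, and $vA$ has codimension one. The field $v$ has at most one zero in $D$. If $p$ is a zero, then $vA=\{g\in A\mid g(p)=0\}$.
\end{lem}
\begin{proof}
Let $vg=0$. The function $|g|$ attains its maximum at a point of $M$. The leaf through this point enters $D$ and $g$ is constant on it. So the maximum is also attained in $D$, and $g$ is constant. As the index is zero, $vA$ has codimension one. Its elements vanish at every zero of $v$, and $A$ separates points. The remaining claims follow.
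\end{proof}

The following dimension count is the main step. We state it in a form which also applies in Section 5.

\begin{lem}\label{pinch}
Let $J_k$, $k\geq1$, be vector spaces on which $v$ acts. Let $j_k:A\to J_k$ be linear maps commuting with $v$, whose kernels decrease and have zero intersection. Suppose that $P=(v-\lambda)^d$ has index zero on each $J_k$, and that $J_k=PJ_k+j_kA$. Then
$$\dim\Ker(P|J_k)\leq\dim\Ker(P|A)$$
for all $k$, and $j_k:\Ker(P|A)\to\Ker(P|J_k)$ is an isomorphism for large $k$.
\end{lem}
\begin{proof}
For every $k$ we have
$$\dim\Ker(P|A)=\dim\Coker(P|A)\geq\dim\Coker(P|J_k)=\dim\Ker(P|J_k).$$
On the other hand $j_k$ is injective on the finite dimensional space $\Ker(P|A)$ once $k$ is large.
\end{proof}

\begin{tw}\label{local}
Suppose that $v$ has a zero $p\in D$. After multiplying $v$ by a nonzero constant, the following hold.
\begin{enumerate}
\item The eigenvalues $\lambda_1,\dots,\lambda_r$ of $v$ on $\m_p/\m_p^2$ have positive real parts.
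\item There are a finite dimensional vector space $V$, an endomorphism $\Lambda$ of $V$ with eigenvalues $\lambda_1,\dots,\lambda_r$, an irreducible algebraic subvariety $Z\subset V$ tangent to $\Lambda$, and a holomorphic map $x:X\to Z$ such that $vx=\Lambda x$ and $x:(X,p)\to(Z,0)$ is an isomorphism of germs.
\item Let $\Gamma\subset\C$ be the group generated by the $\lambda_j$. For $\phi\in\mathrm{Hom}(\Gamma,\C)$ let $\Lambda_\phi$ act by $\phi(\lambda_j)$ on the generalized $\lambda_j$-eigenspace of $\Lambda$. Then $\Lambda_\phi$ is tangent to $Z$. In particular $(X,p)$ is quasi-homogeneous.
\end{enumerate}
\end{tw}
\begin{proof}
Put $J_k=\OO_p/\m_p^k$. These spaces are finite dimensional, and $A\to J_k$ is onto since $X$ is Stein. So Lemma \ref{pinch} applies. Let $J_{k,\lambda}$ be the generalized $\lambda$-eigenspace of $v$ on $J_k$, and let $\widehat\OO_\lambda=\varprojlim J_{k,\lambda}$. The completion of $\OO_p$ is an integral domain, by normality, and
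$$\widehat\OO=\prod_{\lambda\in\Gamma}\widehat\OO_\lambda,\qquad \widehat\OO_\lambda\cdot\widehat\OO_\mu\subset\widehat\OO_{\lambda+\mu}.$$

We first exclude resonances. If $g\in A$ and $v^2g=0$, then $vg$ is a constant which vanishes at $p$, so $g$ is constant. Hence $\Ker(v^d|A)=\C$ for all $d$, and Lemma \ref{pinch} gives $\widehat\OO_0=\C$. Each $\widehat\OO_{\lambda_j}$ contains a nonzero element of the maximal ideal. Taking products of these elements we get
\begin{equation}\label{nores}
\sum m_j\lambda_j\neq0\quad\text{for all integers } m_j\geq0 \text{ which are not all zero.}
\end{equation}

Next we apply \eqref{nores} to perturbations of $v$. For $\phi\in\mathrm{Hom}(\Gamma,\C)$, multiplication by $\phi(\lambda)$ on $\widehat\OO_\lambda$ is a continuous derivation of $\widehat\OO$. Such derivations form the completion of the module of derivations of $\OO_p$. By Cartan's Theorem B there is therefore a vector field $u_\phi$ on $X$, vanishing at $p$, with the same action on $\m_p/\m_p^2$. We choose $u_\phi$ linear in $\phi$. For small $\phi$ the field $v+u_\phi$ is transverse, has index zero and has eigenvalues $\lambda_j+\phi(\lambda_j)$. So these numbers also satisfy \eqref{nores}.

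Suppose that $\sum a_j\lambda_j=0$ with real $a_j\geq0$, not all zero. Put $a=\sum\lambda_j\otimes a_j\in\Gamma\otimes\R$. If $a=0$, the $a_j$ solve a linear system with integer coefficients. This system then has a nonzero solution in nonnegative integers, contrary to \eqref{nores}. If $a\neq0$, choose rational $a_j'\geq0$ close to $a_j$. Then $\sum a_j'\lambda_j$ is small, while $\sum\lambda_j\otimes a_j'$ stays away from zero. Hence there is a small $\phi$ with $\sum a_j'(\lambda_j+\phi(\lambda_j))=0$, which is again a contradiction. This proves (1).

By (1), a given $\lambda$ is not an eigenvalue of $v$ on $\m_p^k/\m_p^{k+1}$ for large $k$. So $\widehat\OO_\lambda=J_{k,\lambda}$ for large $k$, and this space is annihilated by a fixed power of $v-\lambda$. Let $R_\lambda\subset A$ be the generalized $\lambda$-eigenspace. Lemma \ref{pinch} now shows that
$$R_\lambda\longrightarrow\widehat\OO_\lambda$$
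is an isomorphism. The elements of $R_\lambda$ extend holomorphically across $M$. Indeed, in a flow box with coordinates $(\zeta,z)$ they have the form $e^{\lambda\zeta}\sum\zeta^lg_l(z)$, and each plaque meets $D$ in a nonempty connected set.

Put $R=\bigoplus R_\lambda$, and let $E\subset R$ be the sum of the spaces $R_{\lambda_j}$. Then $E$ is finite dimensional and maps onto $\m_p/\m_p^2$. So the $\lambda$-component of the $k$-th power of the maximal ideal of $\widehat\OO$ is spanned by products of at least $k$ homogeneous elements of $E$. It follows that $E$ generates the algebra $R$, and that $R/(E)^k=J_k$ for all $k$.

Take $V=E^*$ and $Z=\mathrm{Spec}\,R$. Let $\Lambda$ be the transpose of $v|_E$ and let $x$ be the evaluation map. Since $x$ induces an isomorphism of completed local rings at $p$, it is an isomorphism of germs. This proves (2). Finally, $\Lambda_\phi$ is the derivation of $R$ defined by the grading. Choosing $\phi:\Gamma\to\Z$ positive on all the $\lambda_j$, we obtain a $\C^*$-action on $Z$ with positive weights.
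\end{proof}

\begin{proof}[Proof of Theorem \ref{qh}]
On a quasi-homogeneous singularity the Euler vector field is transverse to the link. Conversely, a transverse vector field vanishes at the singular point and has index zero by Corollary \ref{zero}. So Theorem \ref{local} applies.
\end{proof}

\section{The flow on the boundary}

We now assume that $v$ is transverse, that $w(v)=0$ and that $v$ has a zero $p$. We keep the notation and the normalization of Theorem \ref{local}. The flow $e^{s\Lambda}$ contracts $Z$ to the origin as $s\to-\infty$, so $Z\setminus\{0\}$ is smooth. Choose a Hermitian norm on $V$ which increases along this flow with positive derivative, and let $L$ be the intersection of $Z$ with the unit sphere. Let $\pi:Z\setminus\{0\}\to L$ be the projection along the real flow. The manifold $L$ is connected and diffeomorphic to the link of $p$. It carries the transversely holomorphic flow $y\mapsto\pi(e^{is\Lambda}y)$.

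\begin{tw}\label{global}
The map $x$ sends $\overline D\setminus\{p\}$ into $Z\setminus\{0\}$ and is a local biholomorphism. The boundary flow on $M$ is isomorphic, as a transversely holomorphic foliation, to the flow on $L$. In particular $M$ is diffeomorphic to the link of a quasi-homogeneous singularity, and so admits a Sasakian structure.
\end{tw}

We need two lemmas on invariant subsets.

\begin{lem}\label{inv}
Let $Y$ be an invariant analytic subset of a neighbourhood of $\overline D$. If $Y$ meets $\overline D$, then it contains $p$.
\end{lem}
\begin{proof}
Take a counterexample $Y$ of minimal dimension $k$. We may assume that it has pure dimension. It is smooth along $\overline D$, since its singular locus is invariant. Moreover $k\geq1$, because $p$ is the only zero of $v$. As $v$ is tangent to $Y$, this submanifold is transverse to $M$. Let $Y_0$ be a component of $Y\cap D$.

By Theorem B, a function holomorphic near $\overline{Y_0}$ in $Y$ extends to a function holomorphic near $\overline D$ which vanishes at $p$. So by Lemma \ref{ker} it lies in $vA(Y_0)$.

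If $k\geq2$, such functions are dense in $A(Y_0)$ and the range of $v$ is closed. So $v$ is surjective on $A(Y_0)$, and it annihilates the constants. But its winding class on $\partial Y_0$ is zero, so its index is zero. This is a contradiction.

If $k=1$, then $Y_0$ is an annulus by Lemma \ref{PH}. Take a $1$-form $\alpha$, holomorphic near $\overline{Y_0}$, with a nonzero period. Then $\alpha(v)\notin vA(Y_0)$, which is again a contradiction.
\end{proof}

\begin{lem}\label{disc}
Every closed orbit $\gamma$ of the boundary flow bounds an invariant curve through $p$. The normalization of this curve is a disc on which $v$ has a single simple zero. If $\mu$ is the eigenvalue at this zero, then $\int_\gamma d\zeta=2\pi i/\mu$.
\end{lem}
\begin{proof}
The leaf of $\gamma$ contains an annulus around $\gamma$ on which $\rho$ has no critical points. Choose in it a real analytic circle $\gamma'\subset D$ which is $C^1$-close to a level curve of $\rho$. If $g\in A$ vanishes at $p$, then $g\in vA$, and so $\int_{\gamma'}g\,d\zeta=0$. Hence $\int_{\gamma'}g\,d\zeta$ is a fixed multiple of $g(p)$.

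Fix $h\in\OO(X)$ which vanishes at $p$ but not identically on $\gamma'$. The nonzero measure $h\,d\zeta$ on $\gamma'$ annihilates all polynomials. By Theorem \ref{wermer}, $\gamma'$ bounds a Riemann surface tangent to $v$. By the maximum principle for $\rho$, this surface is attached on the inner side of $\gamma'$. Adding the outer part of the annulus, we get an invariant curve whose boundary in $M$ is $\gamma$.

This curve contains $p$ by Lemma \ref{inv}. By Lemma \ref{PH} its normalization has positive Euler characteristic. So it is a disc and $v$ has one simple zero on it. The last claim is the residue theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The set $x^{-1}(0)\setminus\{p\}$ is a closed invariant analytic subset, so it misses $\overline D$ by Lemma \ref{inv}. The same argument then applies to the critical locus of $x$ on $X\setminus\{p\}$. This proves the first claim.

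Put $f=\pi\circ x:M\to L$. This map sends orbits into orbits and is locally biholomorphic on transversals, but it may fold the orbits. We will remove the folds by showing that $\im\zeta$ increases on average along every orbit.

\emph{Step 1: a closed orbit.} Let $y_0\in Z\setminus\{0\}$ be a sum of eigenvectors of $\Lambda$ with eigenvalues $m_j\mu$, where the $m_j$ are positive integers with greatest common divisor $1$. Then $\re\mu>0$. The closure $C$ of the complex orbit of $y_0$ is a curve with one branch at the origin. On its normalization $\Lambda$ becomes $\mu z\partial_z$. Let $O=\pi(C\setminus\{0\})$.

The set $f^{-1}(O)=M\cap x^{-1}(C)$ is a union of closed orbits. It is nonempty because $X$ contains no compact curves. By Lemma \ref{disc} each of these orbits bounds a component of $x^{-1}(C)$ through $p$. As $x^{-1}(C)$ has only one branch at $p$, the set $f^{-1}(O)$ is a single closed orbit $\gamma_0$. Moreover
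\begin{equation}\label{period}
\im\int_{\gamma_0}d\zeta=\im\frac{2\pi i}{\mu}>0.
\end{equation}
By continuity, $\im\zeta$ grows at least linearly along any orbit which stays close enough to $\gamma_0$.

\emph{Step 2: recurrent orbits.} Let $\gamma$ be an orbit with $\gamma(s_k)\to\gamma(0)$ for some $s_k\to+\infty$. Put $y=x(\gamma(0))$ and $\zeta_k=\zeta(s_k)$. Since $x(\gamma(s))=e^{\zeta(s)\Lambda}y$, we have $e^{\zeta_k\Lambda}y\to y$.

We may assume that $|\zeta_k|\to\infty$. Indeed, suppose that a subsequence converges to $\zeta_\infty$. Then $e^{\zeta_\infty\Lambda}y=y$, and so $x(\gamma(s_k))=e^{(\zeta_k-\zeta_\infty)\Lambda}y$. As $x$ is locally injective, $\gamma(s_k)$ lies in the plaque of $\gamma(0)$, and $\gamma$ is closed. Its complex period is nonzero by Lemma \ref{disc}, so we can take for $s_k$ the multiples of its period.

Let $y_\lambda\neq0$ be the component of $y$ in a generalized eigenspace, and let $l$ be maximal with $(\Lambda-\lambda)^ly_\lambda\neq0$. Applying $(\Lambda-\lambda)^l$ to $e^{\zeta_k\Lambda}y_\lambda\to y_\lambda$ gives $e^{\zeta_k\lambda}\to1$. If $l\geq1$, applying $(\Lambda-\lambda)^{l-1}$ gives $\zeta_k\to0$, which is false. So $y$ is a sum of eigenvectors. Their eigenvalues $\mu_1,\dots,\mu_m$ satisfy $\re(\zeta_k\mu_j)\to0$, so they lie on a single ray $\R_{>0}\,c$ with $\re c>0$.

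\emph{Step 3: moving $\gamma$ towards a closed orbit.} The $\mu_j$ span a strictly convex rational cone in $\Gamma\otimes\R$. Choose $\phi:\Gamma\to\R$ which is nonpositive on this cone and vanishes exactly on one of its extremal rays. The $\mu_j$ on that ray are commensurable. So $y_t=e^{t\Lambda_\phi}y$ converges, as $t\to+\infty$, to a point of the kind considered in Step 1. Let $O$ and $\gamma_0$ be the closed orbits associated with this point.

We have $\C=\R\oplus\R\,i/c$, and for real $s$ the map $e^{is\Lambda/c}$ multiplies the components of $y_t$ by numbers of modulus one. Hence for large $t$ the whole set $\pi(e^{\C\Lambda}y_t)$ lies in any given neighbourhood of $O$.

Let $u$ be the pull-back of $\Lambda_\phi$ to a neighbourhood of $M$. The real vector field
$$2\re\Big(u-\frac{u\rho}{v\rho}\,v\Big)$$
is tangent to $M$. Since $\Lambda_\phi$ commutes with $\Lambda$, its flow $\psi_t$ satisfies
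$$x(\psi_t(q))=e^{a_t(q)\Lambda}e^{t\Lambda_\phi}x(q)$$
for some smooth functions $a_t:M\to\C$. So $\psi_t$ maps oriented orbits of $\xi$ to oriented orbits of $\xi$. For fixed $t$ it changes the real time by a bounded factor and the complex time by a bounded amount.

For large $t$ the orbit $\psi_t(\gamma)$ is mapped by $f$ into a small neighbourhood of $O$, so it stays close to $\gamma_0$. By Step 1, $\im\zeta$ grows at least linearly along $\psi_t(\gamma)$, and therefore also along $\gamma$.

\emph{Step 4: the isomorphism.} By \eqref{time}, Poincar\'e recurrence and the ergodic theorem, Step 3 shows that $h=\re(v\rho)$ has positive integral for every $\xi$-invariant probability measure on $M$. Hence the average $h_T$ of $h$ over orbit segments of length $T$ is everywhere positive for large $T$. (Otherwise a weak limit of the measures on such segments would give a nonpositive integral.) We can write $h_T=h+\xi b$ with a smooth real function $b$. Put
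$$\Phi(q)=\pi\big(e^{ib(q)\Lambda}x(q)\big).$$
Like $f$, this map sends orbits into orbits and is locally biholomorphic on transversals. Along the orbits it has speed $h_T>0$. So it is a local diffeomorphism, and therefore a covering of $L$.

Recurrent orbits exist, so Step 3 provides at least one orbit $O$ as in Step 1. We have $\Phi^{-1}(O)=\gamma_0$. The number in \eqref{period} is the minimal period of $O$, so $\Phi$ maps $\gamma_0$ bijectively onto $O$. Thus $\Phi$ is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{gen} the foliation is generated by a vector field $v$ with $w(v)=0$. By Lemma \ref{ker} and Theorem \ref{local} it has at most one zero, which is of Poincar\'e type and hence simple. By Lemma \ref{PH} the number of zeros is $\chi(D)$.

Suppose that there is a zero. Then $Z$ is smooth at the origin, so the graded algebra $R$ is a polynomial ring in homogeneous generators $z_1,\dots,z_n$. Each $vz_j$ is a polynomial of the same weight as $z_j$. This is the Poincar\'e--Dulac normal form on $Z\cong\C^n$. So Theorem \ref{global} gives (2) and the statement about the flow in (3). In particular $\partial D$ is a sphere.

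Since $\overline D$ has only handles of index at most $n$ and $n\geq3$, it follows that $\overline D$ is simply connected, that $H_k(\overline D;\Z)=0$ for $k\neq0,n$, and that $H_n(\overline D;\Z)$ is free. As $\chi(D)=1$, the last group vanishes. By the $h$-cobordism theorem $\overline D$ is diffeomorphic to a ball.
\end{proof}

\section{Vector fields without zeros}

If there is no zero, a loop in a leaf can take its place in Lemma \ref{pinch}. By Lemma \ref{gen} the following theorem applies to every foliation as in Theorem \ref{main} which has no singular points. The \emph{multipliers} of a loop in a leaf are the eigenvalues of its linear holonomy.

\begin{tw}\label{cycle}
Let $X$ be smooth, and let $v$ be a transverse vector field with $w(v)=0$ and without zeros in $D$. Then at most one leaf of $v$ in $D$ is not simply connected. Such a leaf is an annulus which is closed in $D$. The multipliers of a suitably oriented generator of its fundamental group all have modulus less than one.
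\end{tw}
\begin{proof}
A leaf which is not simply connected is an open Riemann surface, so it contains an embedded real analytic circle $\gamma$ which is not homologous to zero in it. If $\gamma$ bounded a Riemann surface as in Theorem \ref{wermer}, this surface would be mapped into the leaf, because $v$ has no zeros. So $\gamma$ is polynomially convex.

In particular the functional $g\mapsto\int_\gamma g\,d\zeta$ is nonzero on $\OO(X)$. It vanishes on $vA$, so by Lemma \ref{ker} its kernel in $A$ is $vA$. Replacing $v$ by $e^gv$ for a suitable $g\in\OO(X)$, we may assume that $\int_\gamma d\zeta=2\pi i$. Then $1\notin vA$, and so $\Ker(v^d|A)=\C$ for all $d$.

Let $\mathcal I$ be the ideal of a thin annulus around $\gamma$ in the leaf. Let $J_k$ be the space of germs along $\gamma$ of sections of $\OO/\mathcal I^k$. On $J_k$ the field $v$ acts as a nonsingular system of linear ordinary differential equations. So $P=(v-\lambda)^d$ has index zero on $J_k$, and its range is defined by the vanishing of finitely many integrals over $\gamma$. Since $\OO(X)$ has dense image in $J_k$, Lemma \ref{pinch} applies. The generalized $\lambda$-eigenspace of $v$ on $J_k$ is isomorphic to the generalized $e^{2\pi i\lambda}$-eigenspace of the monodromy of the system. The eigenvalues of the monodromy on $\mathcal I^k/\mathcal I^{k+1}$ are the products of $k$ multipliers. Taking $\lambda=0$ we conclude that no nonempty product of multipliers equals $1$.

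In particular $1$ is not a multiplier. So the loop persists under small perturbations of $v$, and its linear holonomy depends holomorphically on the perturbation. Its complex period stays nonzero, so it stays homologically nontrivial in its leaf. Germs along $\gamma$ of vector fields vanishing on the annulus can have any linear part in the normal directions. Hence finitely many of them give a family of perturbations for which the linear holonomy is a submersion to $GL_{n-1}(\C)$. This remains true if we replace these germs by close approximations defined on $X$.

Therefore no tuple close to the tuple of multipliers has a nonempty product, with repetitions allowed, equal to $1$. This is possible only if the multipliers all lie inside the unit circle or all lie outside it.

It follows that for fixed $\lambda$ the generalized eigenspaces of $J_k$ stabilize as $k$ grows. By Lemma \ref{pinch} they consist of restrictions of generalized eigenfunctions in $A$, and these extend across $M$ as before. By Floquet's theorem $\mathcal I/\mathcal I^2$ has a frame of generalized eigenvectors. Lifting it, we obtain $n-1$ functions, holomorphic near $\overline D$, which vanish on the annulus and have independent differentials along it. So the annulus lies in an irreducible analytic curve. This curve is invariant, and it is smooth because $v$ has no zeros. Hence our leaf is closed in $D$, and it is an annulus by Lemma \ref{PH}.

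Finally, suppose that another leaf contains a circle $\gamma'$ of the same kind. Choose $h$, holomorphic near $\overline D$, which vanishes on the first leaf but not identically on $\gamma'$. For every polynomial $g$ we have $hg\in vA$, and so $\int_{\gamma'}hg\,d\zeta=0$. This contradicts the polynomial convexity of $\gamma'$.
\end{proof}

\section{Example}

Let $X=\C^*\times\C^{n-1}$ with coordinates $(z_0,z)$, and put
$$\rho=(\log|z_0|)^2+|z|^2-1,\qquad v=z_0\frac{\partial}{\partial z_0}+i\sum_{j=1}^{n-1}z_j\frac{\partial}{\partial z_j}.$$
The function $\rho$ is strictly plurisubharmonic, and $\overline D$ is diffeomorphic to the product of a circle and a closed ball of dimension $2n-1$. We have
$$v\rho=\log|z_0|+i|z|^2.$$
On $M$ this function has no zeros and takes values in the closed upper half-plane. So $v$ is transverse and $w(v)=0$. The leaf $\{z=0\}$ is an annulus, and the multipliers of the loop $|z_0|=1$ are all equal to $e^{-2\pi}$.

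Hence the case described in Theorem \ref{cycle} occurs in every dimension. The example also shows that a domain with a transverse foliation need not be a ball when the foliation has no singular point.

\end{document}
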